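\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Random homeomorphisms and Fourier expansions]{Random homeomorphisms and Fourier expansions: general base measures and the exact constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a Dubins--Freedman random homeomorphism whose base measure lies on the vertical midline of the unit square and is not concentrated on a set of Hausdorff dimension zero. We prove that for every bounded Borel function $f$, almost surely
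\[
\limsup_{n\to\infty}|S_n(f\circ\varphi;0)-f(0)|\le\frac4{\pi^2}\limsup_{\delta\to0}|f(\delta)-f(0)|\log\log\log\frac1{|\delta|}.
\]
The constant is exact under a logarithmic moment condition, and positive dimension cannot be replaced by any weaker Hausdorff gauge condition. The estimate extends to every point of the circle and to a large class of base measures on the square.
\end{abstract}

\maketitle

\section{Introduction}

Kozma and Olevski\u\i\ \cite{KO98} found that a random change of variable $\varphi$ improves the Fourier expansion of a continuous function $f$. If the modulus of continuity satisfies $\omega_f(\delta)=o(\log\log\frac1\delta)^{-1}$, then the Fourier sums $S_n(f\circ\varphi)$ almost surely converge uniformly. Kozma \cite{K05} then proved that
\[
|f(\delta)-f(0)|=o\bigl(\log\log\log\tfrac1{|\delta|}\bigr)^{-1}
\]
gives almost sure convergence at $0$, and that the corresponding $O$ condition does not. We know of no later improvement; see \cite{KO23} for a survey.

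Both papers use the construction of Dubins and Freedman \cite{DF67}. Its input is a \emph{base measure}, that is, the law $\nu$ of a random point $(U,V)\in(0,1)^2$. One sets $\varphi(U)=V$ and repeats the procedure, independently and after rescaling, in the rectangles $[0,U]\times[0,V]$ and $[U,1]\times[V,1]$. The results above concern a single base measure, the one with $U=\frac12$ and $V$ uniform. Extending \cite{KO98} to other laws of $V$ is posed as an open problem in \cite{K05}.

We assume throughout that
\begin{equation}\label{mom}
\EE\,(U(1-U))^{-\gamma}<\infty\quad\text{for some }\gamma>0,
\end{equation}
which is automatic when $U=\frac12$.

\begin{defn}
A base measure is \emph{thick} if there are a Borel set $\cE$ with $\nu(\cE)>0$ and constants $s,K>0$ such that one of the following holds almost surely, for all intervals $J$:
\begin{align*}
\PP\bigl((U,V)\in\cE,\ V\in J\bigm|U\bigr)&\le K|J|^s,\tag{V}\\
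\PP\bigl((U,V)\in\cE,\ U\in J\bigm|V\bigr)&\le K|J|^s.\tag{H}
\end{align*}
\end{defn}

By the standard density theorem for Hausdorff measures, a base measure on a vertical or horizontal line is thick exactly when it is not concentrated on a set of Hausdorff dimension zero. A measure with a non-zero absolutely continuous part on the square is also thick. In particular, the definition covers the uniform measures on the two midlines and on the square, and singular measures such as a Cantor measure on a midline.

Write
\[
L(t)=\log\log\log t,\qquad \Lambda_f(y)=\limsup_{\delta\to0}|f(y+\delta)-f(y)|\,L(1/|\delta|).
\]

\begin{thm}\label{main}
Let $\nu$ be thick and let $f$ be a bounded Borel function on the circle. Let $x$ be either a fixed point, or $\varphi^{-1}(y)$ for a fixed point $y$. Then almost surely
\begin{align}
\limsup_{n\to\infty}|S_n(f\circ\varphi;x)-f(\varphi(x))|&\le\frac4{\pi^2}\Lambda_f(\varphi(x)),\label{main1}\\
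\limsup_{n\to\infty}\frac{|S_n(f\circ\varphi;x)|}{L(n)}&\le\frac4{\pi^2}\|f\|.\label{main2}
\end{align}
\end{thm}

The main theorem of \cite{K05} is the case of the uniform measure, $x=0$ and $\Lambda_f(0)=0$. The choice $x=\varphi^{-1}(y)$ gives a test which involves $f$ only near an arbitrary point $y$. The constant cannot be lowered.

\begin{thm}\label{sharp}
Let $\nu$ be thick, with $\EE|\log(V(1-V))|<\infty$. Let $\omega$ be continuous and non-decreasing, with $\omega(0)=0$ and $\Lambda:=\limsup_{\delta\to0}\omega(\delta)L(1/\delta)\in(0,\infty)$. Then there is a real continuous $f$ with $|f(\delta)|\le\omega(|\delta|)$ such that almost surely
\[
\limsup_{n\to\infty}S_n(f\circ\varphi;0)=\frac4{\pi^2}\Lambda .
\]
There is also a Borel function with values $\pm1$ for which \eqref{main2} is almost surely an equality at $x=0$.
\end{thm}

The proof of Theorem \ref{main} also extends the uniform convergence theorem of \cite{KO98}.

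\begin{thm}\label{unif}
Let $\nu$ be thick and let $f$ be a bounded Borel function. Almost surely $\limsup\|S_n(f\circ\varphi)\|/\log\log n\le\frac4{\pi^2}\|f\|$. If $\omega_f(\delta)=o(\log\log\frac1\delta)^{-1}$, then $S_n(f\circ\varphi)$ almost surely converges uniformly to $f\circ\varphi$.
\end{thm}

Without a change of variable, the sharp condition of this kind at a point is Dini's, $\int_0\omega(\delta)\,d\delta/\delta<\infty$ (see \cite{Z}). One might hope that any non-atomic law of $V$ improves on it. This is false, even for laws which only just fail to have positive dimension.

\begin{thm}\label{zero}
Let $h$ be continuous and increasing, with $h(0)=0$ and with $h(r)/r^s\to\infty$ as $r\to0$ for every $s>0$. There is a base measure with $U=\frac12$ which vanishes on all sets of zero $h$-Hausdorff measure and has the following properties.
\begin{enumerate}
\item There is a Borel function $G$ such that almost surely $G(\varphi(t))=t$ for almost every $t$.
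\item Let $\omega$ be continuous and non-decreasing, with $\omega(0)=0$ and $\int_0\omega(\delta)\,d\delta/\delta=\infty$. Then there is a continuous $f$ with $|f(\delta)|\le\omega(|\delta|)$ such that $S_n(f\circ\varphi;0)$ is almost surely unbounded.
\end{enumerate}
\end{thm}

The outline of the proofs comes from \cite{KO98,K05}. We split the Dirichlet integral into a head and a tail, and we use the independence of $\varphi$ on the pieces of a partition. For sharpness we look for one scale, among many, at which $f\circ\varphi$ is aligned with the kernel.

The main new step is a power decay estimate for the Fourier coefficients of $\EE f(\varphi(t))$ which needs no density (Lemma \ref{mean}). For $V$ uniform on an interval, such decay is sketched in \cite[\S3]{KO21}. We obtain it from Bourgain's theorem on multiplicative convolutions \cite{B10}. Reducing to that theorem by the Cauchy--Schwarz inequality is in the spirit of \cite{BD17}.

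Two cases remain open. The first is that of zero-dimensional measures on the midline with compact support, for example those with finitely many atoms; the example in Theorem \ref{zero} has a heavy tail. The second is that of measures on a slanted curve, which are not thick. Does Theorem \ref{main} hold for every measure of positive dimension on the antidiagonal?

\section{Preliminaries}

\subsection{Notation}
The circle $\TT$ is identified with $[0,1]$. For $t\in\TT$, $|t|$ is the distance to $0$, and $B(x,r)$ is the closed arc of radius $r$ about $x$. The length of an interval $J$ is $|J|$. We put $\|f\|=\sup|f|$ and
\[
\omega_f(x;r)=\sup_{t\in B(x,r)}|f(t)-f(x)| .
\]
Positive constants $C,c$ may depend on $\nu$ and on a parameter $\epsilon$, but not on $f$. The Dirichlet kernel is $D_n(t)=\sin((2n+1)\pi t)/\sin\pi t$. We use the classical formula
\begin{equation}\label{leb}
\int_{|t|\le m/(2n+1)}|D_n(t)|\,dt=\frac4{\pi^2}\log m+O(1),\qquad 1\le m\le n .
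\end{equation}

\subsection{Random homeomorphisms}
Attach independent copies $(U_w,V_w)$ of $(U,V)$ to the finite binary words $w$. Start from $I_\emptyset=J_\emptyset=[0,1]$. Split $I_w$ into closed intervals $I_{w0},I_{w1}$ in the ratio $U_w:1-U_w$, and split $J_w$ in the same way using $V_w$. The expected sum of the squared lengths in generation $k$ tends to $0$ for both families. Hence almost surely there is a unique increasing homeomorphism $\varphi$ with $\varphi(I_w)=J_w$ for all $w$. We call the $I_w$ \emph{cells}.

For $\ell>0$ let $\cS_\ell$ be the finite partition into the maximal cells of length at most $\ell$. Let $\cF_\ell$ be the $\sigma$-field generated by the cells longer than $\ell$ and their pairs $(U_w,V_w)$. It determines $I$ and $\varphi(I)$ for all $I\in\cS_\ell$. The construction has the following \emph{scaling property}: given $\cF_\ell$, the restrictions $\varphi|_I$, $I\in\cS_\ell$, are independent affinely rescaled copies of $\varphi$.

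Fix $\kappa_0>0$ with $\PP(\kappa_0\le U\le1-\kappa_0)\ge\frac12$, and call a split \emph{balanced} if $\kappa_0\le U_w\le1-\kappa_0$. A balanced split multiplies lengths by at most $1-\kappa_0$. So, along a branch of cells chosen step by step, the expected number of steps needed to divide the length by $A\ge2$ is at most $C\log A$.

\begin{lem}\label{holder}
\textup{(a)} There are $\beta>0$ and an integrable random variable $H$ such that $|\varphi(J)|\le H|J|^\beta$ for all intervals $J\subset[0,1]$.

\textup{(b)} If $\EE|\log(V(1-V))|<\infty$, then $\EE\log(1/|\varphi(J)|)\le C\log(2/|J|)$ for every interval $J\subset[0,1]$.
\end{lem}

\begin{proof}
(a) By \eqref{mom} and dominated convergence there is $p\ge1$ with
\[
\theta:=\EE\bigl(V^pU^{-\gamma}+(1-V)^p(1-U)^{-\gamma}\bigr)<1 .
\]
Put $\beta=\gamma/p$, and let $H_k$ be the maximum of $|J_w||I_w|^{-\beta}$ over generation $k$. Then $\EE H_k^p\le\theta^k$. The maximal cells contained in a closed interval cover its interior, and at most two of them belong to each generation. Take $H=2\sum H_k$.

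(b) Follow a branch of cells containing the midpoint of $J$ until the length is at most $|J|/2$. The last cell lies in $J$. The number of steps is a stopping time with mean at most $C\log(2/|J|)$. Each step multiplies the length of the image by at least $V_w(1-V_w)$. Apply Wald's identity.
\end{proof}

We call a point $x$ \emph{admissible} if it is fixed, or equals $\varphi^{-1}(y)$ for a fixed $y$. In both cases there is, for every $\ell$, an $\cF_\ell$-measurable point $x_\ell$ with $|x-x_\ell|\le\ell$. In the second case one takes an endpoint of a cell of $\cS_\ell$ whose image contains $y$.

The next lemma is trivial when $U=\frac12$.

\begin{lem}\label{count}
Let $x$ be admissible and $0<\ell\le r$. The number $Z$ of cells of $\cS_\ell$ which meet $B(x,r)$ satisfies $\PP(Z>Cr/\ell)\le e^{-r/\ell}$.
\end{lem}

\begin{proof}
We may assume $\ell<1$. Reveal the splits of the cells longer than $\ell$ one at a time, in order of decreasing length. Say that $I$ has \emph{rank} $j\ge0$ if $2^j\ell<|I|\le\ell_j:=2^{j+1}\ell$. When the turn of such a cell comes, $x_{\ell_j}$ is already known. Call the cell \emph{relevant} if it meets $B(x_{\ell_j},r+\ell_j)$.

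For a relevant cell $I=I_w$ of rank $j=j(I)$, let $\chi_I$ be the indicator of $\min(U_w,1-U_w)\le2^{-j}$, and let $q_j$ be the probability of this event. By \eqref{mom}, $\sum q_j<\infty$. Let $\chi_I'$ be the indicator that the split is balanced. Every cell counted by $Z$ has a relevant parent $I$ with $\chi_I=1$. Thus $Z\le2\sum\chi_I$, where sums are over relevant cells.

The division points of balanced splits of rank $j$ are $\kappa_02^j\ell$-separated. For relevant cells they lie in an arc of radius $r+2\ell_j$, so there are at most $Cr/\ell$ of them. Hence $\sum q_{j(I)}\chi'_I\le Cr/\ell$ always.

Given the earlier splits,
\[
\EE\exp(\chi_I/5-q_j\chi_I')\le1-\tfrac12(1-e^{-q_j})+(e^{1/5}-1)q_j\le1 .
\]
The products of these exponentials therefore form a non-negative supermartingale. It follows that $\EE e^{Z/10}\le e^{Cr/\ell}$, and Markov's inequality finishes the proof.
\end{proof}

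\subsection{Random affine maps}
Put
\[
T^0_z(t)=zt,\qquad T^1_z(t)=z+(1-z)t .
\]
Let $\cM=\cM(s,K,\kappa)$ be the set of probability measures $\mu$ on $[\kappa,1-\kappa]$ with $\mu(J)\le K|J|^s$ for all intervals $J$. Constants in the next statement and in Lemma \ref{smooth} depend only on $s,K,\kappa$.

We need one deep result. \emph{There are $k\ge1$, $\tau>0$ and $C$ such that any independent $B_1,\dots,B_k$ with laws in $\cM$ satisfy}
\begin{equation}\label{bourgain}
|\EE e^{i\xi B_1\cdots B_k}|\le C|\xi|^{-\tau}\qquad(\xi\ne0).
\end{equation}
For identical laws this is due to Bourgain \cite{B10}. The stated form follows from the main theorem of Orponen, de Saxc\'e and Shmerkin \cite{OSS} with any $k>2/s$, since the $\frac s2$-energies of the measures in $\cM$ are uniformly bounded.

\begin{lem}\label{smooth}
There is a binary word $e_1\dots e_d$ with the following property. If $Z_1,\dots,Z_d$ are independent with laws in $\cM$ and $t\in[0,1]$, then $T^{e_1}_{Z_1}\circ\dots\circ T^{e_d}_{Z_d}(t)$ has a $C^1$ density $p$ on $\RR$ with $\|p\|+\|p'\|\le C$.
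\end{lem}

\begin{proof}
Take $k$ from \eqref{bourgain} and an integer $m\ge20/s$. Consider first the word $0^k(01)^m$. Call its parameters $B_1,\dots,B_k,A_1,W_1,\dots,A_m,W_m$, and put $B=B_1\cdots B_k$ and $P_j=A_1\cdots A_j$. The composition is $t\mapsto at+b$, where
\[
a=BP_m\prod_{i\le m}(1-W_i),\qquad b=B\sum_{j\le m}P_jW_j\prod_{i<j}(1-W_i).
\]
Let $R=|\xi|$ be large, let $Q=\lfloor R^4P_m\rfloor$, and let $\cG$ be the $\sigma$-field generated by $B$, $Q$ and $W=(W_1,\dots,W_m)$. This $\sigma$-field almost determines $a$. We claim that $b$ still oscillates given $\cG$: for some $\epsilon_0>0$,
\begin{equation}\label{gain}
\EE\bigl|\EE(e^{i\xi b}\mid\cG)\bigr|\le CR^{-\epsilon_0}.
\end{equation}

Let $A'$ be a conditionally independent copy of $A=(A_1,\dots,A_m)$ given $Q$, with $(A,A')$ independent of $(B,W)$. Let $P_j'$ be its partial products. Then
\[
\EE\bigl|\EE(e^{i\xi b}\mid\cG)\bigr|^2=\EE e^{i\xi B\Delta},\qquad
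\Delta=\sum_{j\le m}(P_j-P_j')W_j\prod_{i<j}(1-W_i).
\]
Let $\pi$ be the law of $A$. The law of $(A,A')$ is the sum of $\pi|_S\otimes\pi|_S/\pi(S)$ over the at most $R^4+1$ level sets $S$ of $Q$. Consequently
\[
\PP\bigl(\max_j|A_j-A_j'|\le R^{-1/4}\bigr)\le(R^4+1)\bigl(K(2R^{-1/4})^s\bigr)^m\le C/R .
\]
Fix $(A,A')$ outside this event. Since $A_j=P_j/P_{j-1}$ with $P_0=1$, and all $P_j,P_j'$ are at least $\kappa^m$, some $j$ has $|P_j-P_j'|\ge cR^{-1/4}$.

As a function of $W$, $\Delta$ is affine in each variable, and it equals $P_j-P_j'$ at the $j$th unit vector. Suppose an affine function has modulus at least $D$ at $0$ or at $1$, and let $\theta\le\frac12$. Then the set of points of $[0,1]$ where its modulus is less than $\theta D$ is an interval of length at most $4\theta$. Replace the coordinates of the unit vector by $W_1,\dots,W_m$ one at a time, and use this observation with $\theta=\frac12R^{-1/(4m)}$. We get $|\Delta|\ge c\theta^mR^{-1/4}\ge cR^{-1/2}$, except with probability $mK(4\theta)^s$.

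Since $B$ is independent of $\Delta$, \eqref{bourgain} now gives
\[
\EE e^{i\xi B\Delta}\le C\bigl(R^{-1}+R^{-s/(4m)}+R^{-\tau/2}\bigr),
\]
which proves \eqref{gain}.

Now let $t$ be an independent random point of $[0,1]$ with characteristic function $\psi$. Suppose that $|\psi(\xi)|\le C|\xi|^{-q}$ for some $q\in[0,3]$. There is a $\cG$-measurable $\tilde a\ge c$ with $|a-\tilde a|\le R^{-4}$, and $\psi$ is $1$-Lipschitz. Hence
\[
|\EE e^{i\xi(at+b)}|=|\EE e^{i\xi b}\psi(a\xi)|\le|\EE e^{i\xi b}\psi(\tilde a\xi)|+R^{-3}\le CR^{-q-\epsilon_0}+R^{-3}.
\]
Start from $q=0$ and repeat the word $\lceil3/\epsilon_0\rceil$ times. The resulting characteristic function is bounded by $C(1+|\xi|)^{-3}$, and Fourier inversion proves the lemma.
\end{proof}

\subsection{Fourier integrals}
From here to the end of Section \ref{sec:sharp}, $\nu$ is thick.

\begin{lem}\label{mean}
There is $\alpha\in(0,1]$ such that for every bounded Borel $f$ and real $\lambda\ne0$,
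\[
\Bigl|\EE\int_0^1f(\varphi(t))e^{i\lambda t}\,dt\Bigr|\le C\|f\|\,|\lambda|^{-\alpha}.
\]
\end{lem}

\begin{proof}
Assume $\|f\|\le1$. Let $X$ be uniform on $[0,1]$ and independent of $\varphi$, and put $Y=\varphi(X)$. We must estimate $\EE f(Y)e^{i\lambda X}$.

Follow the cells containing $X$. At step $j$ record the pair $(U_j,V_j)$ of the current cell, and put $\varepsilon_j=0$ or $1$ according as $X$ lies in its left or right child. The steps $(\varepsilon_j,U_j,V_j)$ are independent. Their common law is $u\,d\nu(u,v)$ on $\{\varepsilon=0\}$ and $(1-u)\,d\nu(u,v)$ on $\{\varepsilon=1\}$. Moreover
\begin{equation}\label{chain}
X=T^{\varepsilon_1}_{U_1}\circ\dots\circ T^{\varepsilon_j}_{U_j}(X_j),\qquad
Y=T^{\varepsilon_1}_{V_1}\circ\dots\circ T^{\varepsilon_j}_{V_j}(Y_j),
\end{equation}
where $(X_j,Y_j)$ is a copy of $(X,Y)$ independent of the first $j$ steps. The slope $a_j$ of the first map in \eqref{chain} satisfies $\EE a_j^{-1}=2^j$.

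Shrinking $\cE$, we may assume for some $\kappa>0$ that $\cE\subset[\kappa,1-\kappa]^2$, and that the conditional probability of $\cE$ is either $0$ or at least $\kappa$. The conditioning is on $U$ in case (V) and on $V$ in case (H). In case (V), given $\varepsilon_j$, $U_j$ and the event $(U_j,V_j)\in\cE$, the law of $V_j$ then lies in $\cM(s,K\kappa^{-2},\kappa)$. In case (H) the same holds with $U$ and $V$ exchanged.

Take the word of Lemma \ref{smooth} for this class, and cut the sequence of steps into blocks of length $d$. Call a block \emph{good} if its $\varepsilon$'s spell the word and all its pairs lie in $\cE$. This has probability $q>0$. We claim that
\begin{equation}\label{good}
\bigl|\EE\bigl(f(Y)e^{i\lambda X}\bigm|\text{the first block is good}\bigr)\bigr|\le C|\lambda|^{-1/2}.
\end{equation}
We may assume $|\lambda|\ge1$.

In case (H), condition also on $V_1,\dots,V_d$ and $(X_d,Y_d)$. Then $Y$ is fixed and $X$ has a density as in Lemma \ref{smooth}. Integration by parts gives the bound $C/|\lambda|$.

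In case (V), extend $f$ by zero outside $[0,1]$ and put $f_\delta(y)=\delta^{-1}\int_0^\delta f(y+z)\,dz$ for $0<\delta\le1$. Given $U_1,\dots,U_d$ and $(X_d,Y_d)$, the point $X$ is fixed and $Y$ has a density as in Lemma \ref{smooth}. So replacing $f$ by $f_\delta$ changes the expectation in \eqref{good} by at most $C\delta$. Next condition instead on $\varphi$ and on the first block. Then $X$ is uniform on a cell of length at least $\kappa^d$. On this cell $f_\delta\circ\varphi$ has variation at most $2/\delta$, because $\varphi$ is monotone. The expectation with $f_\delta$ is therefore at most $C/(\delta|\lambda|)$. Taking $\delta=|\lambda|^{-1/2}$ proves \eqref{good}.

Finally, suppose the first good block is preceded by $i<j$ blocks. Condition on those blocks. By \eqref{chain} we may apply \eqref{good} with frequency $\lambda a_{id}$, and with $f$ composed with an affine map. Since $a_{id}\ge a_{jd}$, summing over $i$ gives
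\[
|\EE f(Y)e^{i\lambda X}|\le(1-q)^j+C|\lambda|^{-1/2}\EE a_{jd}^{-1/2}\le(1-q)^j+C|\lambda|^{-1/2}2^{jd/2}.
\]
For large $|\lambda|$, choose $j$ with $2^{jd}$ comparable to $|\lambda|^{1/2}$.
\end{proof}

Fix a bounded Borel $f$ and write $F=f\circ\varphi$. Define
\[
M(x,r,N)=\sup\Bigl|\int_J(F(t)-F(x))e^{i\lambda t}\,dt\Bigr|,
\]
where $J$ ranges over the subintervals of $[0,1]$ contained in $B(x,r)$, and $N\le|\lambda|\le2N$.

\begin{lem}\label{conc}
Let $0<\epsilon<1$ and $\eta=\alpha\epsilon/4$. If $x$ is admissible and $m:=Nr\ge1$, then
\[
\PP\bigl(M(x,r,N)>Crm^{-\eta}\omega_F(x;4r)\bigr)\le C\exp(-cm^{1-\epsilon}).
\]
\end{lem}

\begin{proof}
Put $\ell=m^{\epsilon/2}/N\le r$ and condition on $\cF_\ell$. Let $\cS'$ consist of the cells of $\cS_\ell$ which meet $B(x_\ell,r+\ell)$. These cells cover $B(x,r)$, each meets $B(x,3r)$, and each lies in $B(x,4r)$. By Lemma \ref{count} we may assume that $\#\cS'\le Cr/\ell=Cm^{1-\epsilon/2}$.

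Let $z$ be the left endpoint of the first cell of $\cS'$, and let $\Omega$ be the supremum of $|F-F(z)|$ over the cells of $\cS'$. Both $F(z)$ and $\Omega$ are $\cF_\ell$-measurable, since the images of the cells are. Also $\Omega\le2\omega_F(x;4r)$. Replacing $F(x)$ by $F(z)$ in the definition of $M$ changes it by at most $2\omega_F(x;4r)/N$, and $1/N=r/m$.

Fix $\lambda$. By the scaling property, the variables
\[
\zeta_I=\int_I(F(t)-F(z))e^{i\lambda t}\,dt,\qquad I\in\cS',
\]
are conditionally independent, and $|\zeta_I|\le\Omega\ell$. Lemma \ref{mean} gives
\[
|\EE(\zeta_I\mid\cF_\ell)|\le C\Omega|I|(N|I|)^{-\alpha}\le C\Omega\ell m^{-\alpha\epsilon/2}.
\]
Consider a run of consecutive cells of $\cS'$. The sum of their $\zeta_I$ has conditional mean at most $C\Omega rm^{-\eta}$ in modulus. By Hoeffding's inequality, it differs from this mean by more than $\Omega rm^{-\eta}$ with probability at most
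\[
4\exp\bigl(-c(r/\ell)m^{-2\eta}\bigr)\le4\exp(-cm^{1-\epsilon}).
\]

There are at most $Cm^2$ runs. The modulus of the sum over a run is a $C\Omega r^2$-Lipschitz function of $\lambda$. Up to an error $C\Omega r/m$, it is therefore enough to consider a net of $Cm^2$ frequencies with spacing $1/(rm)$. Take a union bound over the runs and the net. Every interval $J$ in the definition of $M$ consists of a run and parts of at most two more cells. These parts contribute at most $2\Omega\ell\le2\Omega rm^{-\eta}$.
\end{proof}

\section{Pointwise convergence}

Given $n$, let $N$ be the power of $2$ with $N\le(2n+1)\pi<2N$. The tail of the Dirichlet integral is
\[
R_n(x,m)=\int_{m/N\le|t|\le1/2}(F(x+t)-F(x))D_n(t)\,dt .
\]

\begin{lem}\label{tail}
Let $0<\epsilon<1$, let $x$ be admissible and let $m=(\log\log N)^{1+\epsilon}$. Almost surely, for all large $n$,
\begin{equation}\label{tailest}
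|R_n(x,m)|\le C\omega_F(x;N^{-1/2})+C\|f\|N^{-c}.
\end{equation}
If instead $m=(\log N)^{1+\epsilon}$, then almost surely \eqref{tailest} holds for all large $n$ and all $x\in\TT$ simultaneously.
\end{lem}

\begin{proof}
Apply Lemma \ref{conc}, with $\epsilon/3$ in place of $\epsilon$, to the radii $r_j=2^jm/N\le1$, $j\ge1$. Except with probability $C\exp(-cm^{1-\epsilon/3})$ we have
\begin{equation}\label{allj}
M(x,r_j,N)\le Cr_j(2^jm)^{-\eta}\omega_F(x;9r_j)\quad\text{for all these }j .
\end{equation}
Since $(1+\epsilon)(1-\epsilon/3)>1$, the exceptional probabilities are summable over $N=2^k$. So almost surely \eqref{allj} holds for all large $N$.

For the second assertion, apply Lemma \ref{conc} at the $N$ points $x'\in N^{-1}\mathbb Z/\mathbb Z$ with the radii $2r_j$. With the larger $m$ the probabilities remain summable. If $|x-x'|\le1/N\le r$, then
\[
M(x,r,N)\le M(x',2r,N)+\tfrac2N|F(x)-F(x')|,\qquad\omega_F(x';8r)\le2\omega_F(x;9r).
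\]
Thus \eqref{allj} holds for every $x$.

It remains to deduce \eqref{tailest}. On each of the two intervals given by $r_j/2\le|t|\le\min(r_j,\frac12)$, the function $1/\sin\pi t$ is monotone and has modulus at most $1/r_j$. Write $\sin((2n+1)\pi t)$ in terms of two exponentials and integrate by parts, cutting the range in two if $x+t$ passes through $0$. These intervals contribute at most
\[
CM(x,r_j,N)/r_j\le C(2^jm)^{-\eta}\omega_F(x;9r_j).
\]
The terms with $9r_j\le N^{-1/2}$ add up to at most $C\omega_F(x;N^{-1/2})$. The others add up to at most $C\|f\|N^{-\eta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m=(\log\log N)^{1+\epsilon}$, so that $\log m=(1+\epsilon+o(1))L(n)$. By \eqref{leb} and Lemma \ref{tail}, almost surely for large $n$,
\begin{equation}\label{headtail}
|S_n(F;x)-F(x)|\le\Bigl(\frac4{\pi^2}\log m+C\Bigr)\omega_F(x;N^{-1/2})+C\|f\|N^{-c}.
\end{equation}
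By Lemma \ref{holder}(a), $\omega_F(x;N^{-1/2})\le\omega_f(\varphi(x);n^{-\beta/3})$ for large $n$. Since $L$ is increasing and $L(n^{\beta/3})/L(n)\to1$,
\begin{equation}\label{wn}
\limsup_{n\to\infty}L(n)\,\omega_F(x;N^{-1/2})\le\Lambda_f(\varphi(x)).
\end{equation}
Letting $\epsilon\to0$ along a sequence gives \eqref{main1}.

The integrals of $D_n$ over intervals are uniformly bounded. So Lemma \ref{tail} also gives
\begin{equation}\label{bdd}
|S_n(F;x)|\le\|f\|\int_{|t|\le m/N}|D_n|+C\|f\|\le\Bigl(\frac4{\pi^2}\log m+C\Bigr)\|f\|,
\end{equation}
and \eqref{main2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
With $m=(\log N)^{1+\epsilon}$, both \eqref{headtail} and \eqref{bdd} hold for all $x$ simultaneously. Now $\log m=(1+\epsilon+o(1))\log\log n$, and $\omega_F(x;N^{-1/2})\le\omega_f(n^{-\beta/3})$ for all $x$ once $n$ is large. Both assertions follow.
\end{proof}

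\begin{rems}
1. For continuous $f$, \eqref{headtail} shows that almost surely $S_n(f\circ\varphi;x)=o(L(n))$ at an admissible point, and $\|S_n(f\circ\varphi)\|=o(\log\log n)$.

2. Thickness enters only through Lemma \ref{mean}. Theorems \ref{main}--\ref{unif} hold for any base measure which satisfies \eqref{mom} and the conclusion of that lemma.
\end{rems}

\section{Sharpness}\label{sec:sharp}

To reach the constant $4/\pi^2$ we need $f\circ\varphi$ to follow the sign of $D_n$ on both sides of $0$ at once. We achieve this by choosing $f$ at random. The following lemma, which does not use thickness, lets us ignore continuity.

\begin{lem}\label{luzin}
Let $\omega\ge0$ be continuous with $\omega(0)=0$, and let $g$ be a real Borel function with $|g(y)|\le\omega(|y|)$. There is a real continuous $f$ with $|f(y)|\le\omega(|y|)$ such that almost surely $S_n((f-g)\circ\varphi;0)\to0$.
\end{lem}

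\begin{proof}
Consider the measure $\mu(A)=\EE\int_\TT\mathbf 1_A(\varphi(t))\,dt/|t|$. By Lemma \ref{holder}(a), $\PP(|\varphi(t)|\ge\delta)\le C|t|^\beta/\delta$, so $\mu$ is finite on compact subsets of $\TT\setminus\{0\}$. Write $g(y)=\omega(|y|)\sigma(y)$ with $|\sigma|\le1$. By Luzin's theorem there is $\tilde\sigma$, continuous on $\TT\setminus\{0\}$, with $|\tilde\sigma|\le1$ and $\mu\{\sigma\ne\tilde\sigma\}<\infty$. Put $f(y)=\omega(|y|)\tilde\sigma(y)$. Almost surely $(f-g)(\varphi(t))/|t|$ is integrable, and the Riemann--Lebesgue lemma applies.
\end{proof}

Take a Poisson process on $(0,1)$, independent of $\varphi$, with intensity $d\rho=dy/\min(y,1-y)$. Mark its points with independent fair signs. Let $\sigma(y)$ be the mark of the last point in $(0,y]$, and put $\sigma(0)=1$.

For small $\delta>0$ define
\[
k=\bigl\lfloor\sqrt{\log(1/\delta)}\bigr\rfloor,\qquad m=\Bigl\lfloor\frac{\log k}{(\log\log k)^3}\Bigr\rfloor,\qquad
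\mathcal Q_\delta=\{(2m+1)^i:k\le i<2k\}.
\]
As $\delta\to0$, uniformly for $q=2n+1\in\mathcal Q_\delta$,
\begin{equation}\label{logs}
\log m=(1+o(1))L(n)=(1+o(1))L(1/\delta).
\end{equation}
The set $\Gamma_q=[\frac1q,\frac mq]\cup[1-\frac mq,1-\frac1q]$ consists of $2(m-1)$ intervals $[\frac jq,\frac{j+1}q]$, on each of which $D_n$ has the sign $(-1)^j$. Call $W_j=[\frac jq,\frac jq+\frac1{mq}]$ the \emph{window} of this interval. Let $\Gamma_q'$ be $\Gamma_q$ with the windows removed. Since $|D_n|\le q$, the windows and the arc $B(0,1/q)$ together contribute $O(1)$ to $\int|D_n|$. By \eqref{leb},
\begin{equation}\label{gamma}
\int_{\Gamma_q'}|D_n|=\frac4{\pi^2}\log m+O(1).
\end{equation}

\begin{lem}\label{align}
Assume $\EE|\log(V(1-V))|<\infty$. With probability tending to $1$ as $\delta\to0$, there is $q=2n+1\in\mathcal Q_\delta$ such that $\sigma\circ\varphi=\operatorname{sign}D_n$ and $|\varphi|\ge\delta$ almost everywhere on $\Gamma_q'$.
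\end{lem}

\begin{proof}
Let $A_q$ be the event that the Poisson process has exactly one point in each $\varphi(W_j)$, that this point has mark $(-1)^j$, and that there are no other points in $\varphi(\Gamma_q)$. On $A_q$ we have $\sigma\circ\varphi=\operatorname{sign}D_n$ almost everywhere on $\Gamma_q'$. The sets $\Gamma_q$ are disjoint, so the events $A_q$ are independent given $\varphi$.

Put
\[
H_q^+=\sum_W\log\frac{\varphi(m/q)}{|\varphi(W)|},
\]
where $W$ runs over $[0,\frac1q]$ and the $m-1$ windows in $[\frac1q,\frac mq]$. Define $H_q^-$ in the same way at the other end, using $1-\varphi(1-\frac mq)$, the interval $[1-\frac1q,1]$ and the remaining windows. Call $q$ \emph{regular} if
\[
H_q^\pm\le m\log^2m,\qquad\varphi(\tfrac mq)\le\tfrac12\le\varphi(1-\tfrac mq),\qquad\delta\le\varphi(\tfrac1q),\qquad\varphi(1-\tfrac1q)\le1-\delta .
\]
For regular $q$ we have $|\varphi|\ge\delta$ on $\Gamma_q$, and for small $\delta$
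\[
\PP(A_q\mid\varphi)=e^{-\rho(\varphi(\Gamma_q))}\prod_j\tfrac12\rho(\varphi(W_j))\ge4^{-m}e^{-H_q^+-H_q^-}\ge e^{-3m\log^2m}.
\]

We show that $q$ is regular with probability $1-o(1)$, uniformly in $q\in\mathcal Q_\delta$. The two ends are treated alike, so we consider the left one. Lemma \ref{holder}(a) gives $\PP(\varphi(m/q)>\frac12)=o(1)$. Lemma \ref{holder}(b) gives
\[
\PP(\varphi(1/q)<\delta)\le\frac{C\log q}{\log(1/\delta)}\le\frac{C\log m}k=o(1).
\]

To estimate $H_q^+$, let $\ell=m^2/q$ and let $I$ be the leftmost cell of $\cS_\ell$. If $|I|<m/q$, then for some $j\ge0$ a cell $[0,r]$ with $2^j\ell<r\le2^{j+1}\ell$ was split with $U_w<2^{-j}/m$. For each $j$ the expected number of cells $[0,r]$ in this range is at most $C$. By \eqref{mom},
\[
\PP(|I|<m/q)\le C\sum_{j\ge0}(2^jm)^{-\gamma}=o(1).
\]
If $|I|\ge m/q$, then $\varphi(m/q)\le|\varphi(I)|$, and each $W$ in the sum lies in $I$ and has length at least $m^{-3}|I|$. The scaling property and Lemma \ref{holder}(b) give $\EE(H_q^+\mid\cF_\ell)\le Cm\log m$ on this event. Hence $\PP(H_q^+>m\log^2m)=o(1)$.

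By Markov's inequality, with probability $1-o(1)$ at least $k/2$ elements of $\mathcal Q_\delta$ are regular. Given such a $\varphi$, the probability that $A_q$ fails for all of them is at most $\exp(-\frac k2e^{-3m\log^2m})$. This tends to $0$, because $m\log^2m=o(\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $g(y)=\omega(|y|)\sigma(y)$ and $F=g\circ\varphi$. Choose $\delta_i\to0$ with $\omega(\delta_i)L(1/\delta_i)\to\Lambda$. Almost surely the event of Lemma \ref{align} occurs for infinitely many $\delta_i$. Along the corresponding $n$, \eqref{logs} and \eqref{gamma} give
\[
\int_{\Gamma_q'}FD_n\ge\omega(\delta_i)\int_{\Gamma_q'}|D_n|=\frac4{\pi^2}\Lambda+o(1).
\]

Fix $\epsilon\in(0,1)$ and put $m'=(\log\log N)^{1+\epsilon}$. Since $|D_n(t)|\le1/(2|t|)$,
\[
\int_{B(0,m'/N)\setminus\Gamma_q'}|D_n|\le\log(m'/m)+C=(\epsilon+o(1))L(n).
\]
By \eqref{wn}, $|F|\le(\Lambda+o(1))/L(n)$ on $B(0,m'/N)$. So this set contributes at most $\epsilon\Lambda+o(1)$ to $S_n(F;0)$ in modulus. The rest of the circle contributes $R_n(0,m')$, which is $o(1)$ by Lemma \ref{tail}, applied conditionally on $\sigma$. Letting $\epsilon\to0$, we get $\limsup S_n(F;0)\ge\frac4{\pi^2}\Lambda$ almost surely.

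By Fubini's theorem we can fix one realization of $\sigma$ for which this holds for almost every $\varphi$. Lemma \ref{luzin} replaces $g$ by a continuous $f$, and Theorem \ref{main} supplies the opposite inequality.

For the last assertion take $F=\sigma\circ\varphi$. The three regions now contribute $(\frac4{\pi^2}+o(1))L(n)$, at most $(\epsilon+o(1))L(n)$ in modulus, and $O(1)$. We conclude in the same way.
\end{proof}

\section{Base measures of dimension zero}

We prove Theorem \ref{zero}. The law $\mu$ of $V$ will have some mass extremely close to $1$. One step with such a value of $V$ brings $\varphi(t)$ so close to a point of a finite set that the first binary digits of $t$ can be read off.

For a binary word $e=e_1\dots e_k$ and $v=(v_1,\dots,v_k)$ put
\[
P_e(v)=T^{e_1}_{v_1}\circ\dots\circ T^{e_k}_{v_k}(1),\qquad x_e=P_e(\tfrac12,\dots,\tfrac12).
\]
Thus $x_e$ is the right endpoint of the dyadic interval coded by $e$. Let $d_j=4^j$ and $s_j=1/(5d_j^2)$.

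\subsection*{The measure}
After stage $j$ we have finitely many disjoint closed intervals in $[\frac12,1)$. Each has a mass and a \emph{type} $i\le j$, and the total mass of type $i$ is $2^{-i}$. Stage $1$ consists of $[\frac12,\frac34]$, with type $1$ and mass $\frac12$.

At stage $j\ge2$ take a large integer $M=M_j$ and put $\delta_j=M^{-1/s_j}$. Cut every existing interval into $M$ equal parts, and choose a point in the left half of each part. Let $A_j$ be the set of all chosen points. Replace each old interval by the $M$ intervals $[a,a+\delta_j]$ starting at its chosen points. These inherit its type and share its mass equally. Then add the interval $[1-\delta_j,1-\delta_j/2]$, with type $j$ and mass $2^{-j}$.

For large $M$, each $[a,a+\delta_j]$ lies in its own part, all the intervals are disjoint, and $h(r)\ge r^{s_j}$ for $r\le\delta_j$. We also require that
\begin{equation}\label{sep}
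|P_e(v)-P_{e'}(v')|>2d_j\delta_j
\end{equation}
whenever $e,e'$ have length at most $d_j$, $x_e\ne x_{e'}$, and all entries of $v,v'$ lie in $A_j$.

To arrange this, choose the points independently and uniformly. Below, $C_j$ does not depend on $M$. There are at most $C_jM^{2d_j}$ conditions \eqref{sep}. Each concerns a polynomial of degree at most $d_j$ in at most $2d_j$ of the points, taken from a finite list which depends only on $j$. The polynomial is not zero, whichever entries of $v,v'$ coincide, because it equals $x_e-x_{e'}$ when all variables equal $\frac12$.

For a non-zero polynomial $Q$ of degree at most $d$, the set $\{|Q|\le\theta\}$ has measure at most $C_Q\theta^{1/d}$ in the unit cube (see \cite{CW01}). Each of our points has density at most $C_jM$. So some condition \eqref{sep} fails with probability at most
\[
C_jM^{4d_j}\delta_j^{1/d_j}=C_jM^{-d_j},
\]
which is less than $1$ for large $M$.

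In the limit we obtain a probability measure $\mu=\sum\mu_i$ on $[\frac12,1)$, where $\mu_i$ is the part of type $i$. Let $j>i$. The intervals of type $i$ at stage $j$ have length $\delta_j$ and mass at most $1/M_j=\delta_j^{s_j}$. An interval $J$ of length $r\in[\delta_{j+1},\delta_j]$ meets at most two of them. In each, it meets at most $rM_{j+1}/\delta_j+2$ of the parts made at the next stage. Hence
\[
\mu_i(J)\le2\delta_j^{s_j}\frac r{\delta_j}+4\delta_{j+1}^{s_{j+1}}\le2r^{s_j}+4h(\delta_{j+1})\le6h(r).
\]
So every $\mu_i$, and therefore $\mu$, vanishes on sets of zero $h$-Hausdorff measure. Take $U=\frac12$, and let $V$ have law $\mu$.

\subsection*{Proof of (1)}
Use $X$, $Y$ and the representation \eqref{chain}. The $\varepsilon_k$ are now the binary digits of $X$, and the $V_k$ are independent of them and have law $\mu$. Fix $j\ge2$. Call $V_k$ \emph{high} if its type is at least $j$, which has probability $2^{1-j}$. A high value is within $\delta_j$ of $1$. Any other value is within $\delta_j$ of $A_j$.

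Let $k$ be the first index for which $V_k$ is high and $\varepsilon_k=1$. Except with probability $j2^{1-j}+(1-2^{-j})^{d_j}$, we have $k\le d_j$ and none of $V_1,\dots,V_j$ is high. Assume this. In
\[
Y=T^{\varepsilon_1}_{V_1}\circ\dots\circ T^{\varepsilon_k}_{V_k}(Y_k)
\]
replace the high values by $1$, and the other values by nearest points of $A_j$. Each map $T^e_v(t)$ is $1$-Lipschitz in $v$ and in $t$, so the result changes by at most $d_j\delta_j$.

Now $T^0_1$ is the identity and $T^1_1$ is the constant $1$. The new value is therefore $P_e(v)$, where $v$ has entries in $A_j$, and $e$ is a word of length at most $d_j$ beginning with $\varepsilon_1\dots\varepsilon_j$. In particular $|X-x_e|\le2^{-j}$.

Define $G_j(y)=x_e$ if $y$ is within $d_j\delta_j$ of some $P_e(v)$ with $e$ of length at most $d_j$ and entries of $v$ in $A_j$. Otherwise put $G_j(y)=0$. By \eqref{sep} this is well defined. We have shown that $|G_j(Y)-X|\le2^{-j}$ outside events whose probabilities are summable in $j$. So $G=\limsup G_j$ satisfies $G(Y)=X$ almost surely, and Fubini's theorem gives (1).

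\subsection*{Proof of (2)}
Since $V\ge\frac12$ and $T^e_v(t)$ is non-decreasing in both $v$ and $t$, we have $\varphi(t)\ge t$. We may thus replace $G(y)$ by $\min(G(y),y)$.

The divergence of $\int_0\omega(t)\,dt/t$ implies $\int_0^{1/2}\omega|D_n|\to\infty$. By the uniform boundedness principle there is a real Borel function $F$, with $|F|\le\omega$ on $[0,\frac12]$ and $F=0$ on $(\frac12,1)$, for which $S_n(F;0)$ is unbounded. Put $g=F\circ G$ on $[0,\frac12]$ and $g=0$ on $(\frac12,1)$. Then $|g(y)|\le\omega(|y|)$, because $G(y)\le y$.

By (1), almost surely $g\circ\varphi=F$ almost everywhere in a neighbourhood of $0$ in $\TT$. By Riemann's localization principle, $S_n(g\circ\varphi;0)$ is almost surely unbounded. Lemma \ref{luzin} replaces $g$ by a continuous function. This completes the proof of Theorem \ref{zero}. \qed

\end{document}
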